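\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Positive dependences and quantitative Helly-type results for $k$-dimensional balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\in[d]$ and put $n=d-k+1$. We prove that if any $d+n$ members of a finite family of convex sets in $\R^d$ contain a common $k$-dimensional unit ball, then all the members contain a common $k$-dimensional ball of radius $1/(3n^3)$. The radius depends on the codimension alone. The Helly number $d+n$ is optimal, and for $1<k<d$ it is larger than the Helly number of the qualitative statement.

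With $d+O(n)$ sets in the hypothesis, we obtain the optimal order $n^{-1/2}$ of the radius. We also prove a colorful version with the optimal number $d+n$ of colors, and deduce a conjecture of Ivanov on cones.

The main tool is a quantitative Carath\'eodory-type theorem for positive dependences.
\end{abstract}

\maketitle

\section{Introduction}

By Helly's theorem \cite{Helly}, a finite family of convex sets in $\R^d$ has a common point as soon as any $d+1$ of its members have one. Two classical lines of work ask when the intersection is large. The first measures it by dimension. Throughout the paper,
\[
k\in[d]=\{1,\dots,d\},\qquad n=d-k+1,\qquad m(k,d)=\max\{d+1,2n\}.
\]

\begin{prp}[Katchalski \cite{Katchalski}, B\'ar\'any \cite{BaranyCones}]\label{prp:qual}
Let $\F$ be a finite family of convex sets in $\R^d$. If the intersection of any at most $m(k,d)$ members has dimension at least $k$, then so does $\bigcap\F$. For $k<d$, the same holds for the property of containing a $k$-dimensional cone.
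\end{prp}

The second line, opened by B\'ar\'any, Katchalski and Pach \cite{BKP}, measures the intersection by size. The bound below is due to Almendra-Hern\'andez, Ambrus and Kendall \cite{AAK}. The conjectured order is $d^{-1/2}$.

\begin{prp}[Quantitative Helly theorem for the diameter]\label{prp:diam}
Let $\F$ be a finite family of convex bodies in $\R^d$. If the intersection of any at most $2d$ members has diameter at least $1$, then $\bigcap\F$ has diameter at least $1/(2d^2)$.
\end{prp}

A \emph{$k$-ball} is a Euclidean ball in a $k$-dimensional affine subspace. Proposition~\ref{prp:diam} is a quantitative form of the case $k=1$ of Proposition~\ref{prp:qual}. For $k=d$, Helly's theorem itself gives such a form, since the centers of the unit balls inside a convex set form a convex set. For intermediate $k$ the direction of the ball is free, and we know of no quantitative result with an optimal Helly number.

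Ivanov \cite{IvanovCones} showed that the colorful theorem for cones needs exactly $d+n$ colors, although its Helly number is $m(k,d)$. He also suggested that positive bases and quantitative Helly-type theorems are closely connected. Our main result shows that his number of colors is the quantitative Helly number.

\begin{thm}\label{thm:main}
Let $\F$ be a finite family of convex sets in $\R^d$. If the intersection of any at most $d+n$ members contains a $k$-ball of radius $1$, then $\bigcap\F$ contains a $k$-ball of radius $\frac{1}{3n^3}$.
\end{thm}

The ambient dimension does not enter the radius. A further $O(n)$ sets bring the radius to its true order.

\begin{thm}\label{thm:sharp}
There is an absolute constant $C$ with the following property. Let $\F$ be a finite family of convex sets in $\R^d$. If the intersection of any at most $d+Cn$ members contains a $k$-ball of radius $1$, then $\bigcap\F$ contains a $k$-ball of radius $\frac{1}{C\sqrt n}$.
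\end{thm}

A \emph{rainbow selection} from several families (colors) takes one member of each, and a \emph{rainbow sub-selection} takes at most one.

\begin{thm}\label{thm:color}
Let $\F_1,\dots,\F_{d+n}$ be non-empty finite families of convex sets in $\R^d$. If the intersection of every rainbow selection contains a $k$-ball of radius $1$, then some $\bigcap\F_i$ contains a $k$-ball of radius $\frac{1}{3n(d+1)}$.
\end{thm}

For $k=1$, the sufficiency of $2d$ colors was proved by Ivanov and Nasz\'odi \cite{INnumbers}. The next statement shows that the number $d+n$ in Theorems~\ref{thm:main} and~\ref{thm:color}, and the order of the radius in Theorem~\ref{thm:sharp}, are optimal.

\begin{prp}\label{prp:opt}\leavevmode
\begin{enumerate}
\item For every $\varepsilon>0$, there are $d+n$ half-spaces in $\R^d$ such that any $d+n-1$ of them contain a common unit $k$-ball, but their intersection contains no $k$-ball of radius $\varepsilon$.
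\item Let $n\ge2$, and let $A$ be a positive integer. There is a finite family of half-spaces in $\R^d$ such that any at most $d+An$ of them contain a common unit $k$-ball, but their intersection contains no $k$-ball of radius $4\sqrt{(A+1)/n}$.
\end{enumerate}
\end{prp}

Thus, for $1<k<d$, no quantitative version of Proposition~\ref{prp:qual} holds with $m(k,d)$ sets. Letting the radius in Theorem~\ref{thm:color} tend to infinity, we confirm the conjecture that closes \cite{IvanovCones}. It contains the main theorem of that paper as the case of half-spaces through the origin.

\begin{cor}\label{cor:cones}
Let $k<d$, and let $\F_1,\dots,\F_{d+n}$ be non-empty finite families of closed convex sets in $\R^d$. If the intersection of every rainbow sub-selection of size at most $m(k,d)$ contains a $k$-dimensional cone, then some $\bigcap\F_i$ contains a $k$-dimensional cone.
\end{cor}

Let us describe the main tool. For a symmetric $d\times d$ matrix $A$, let $s_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, with $s_0=1$. For $A\succeq0$, put $\psi_j(A)=s_j(A)/s_{j-1}(A)$ if $A$ has rank at least $j$, and $\psi_j(A)=0$ otherwise. Given vectors $u_1,\dots,u_N\in\R^d$ and weights $\lambda_i\ge0$, write $\Sigma_\lambda=\sum\lambda_i\,u_i\otimes u_i$. If $\sum\lambda_iu_i=0$, then the vectors of positive weight positively span a subspace, and this subspace has dimension at least $j$ exactly when $\psi_j(\Sigma_\lambda)>0$. The following theorem can therefore be read as a quantitative counterpart of Reay's results on positive bases \cite{Reay}.

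\begin{thm}[Sparse positive dependences]\label{thm:key}
Let $j\in[d]$, let $m\ge0$ be an integer, and let $\lambda$ be a probability vector with $\sum\lambda_iu_i=0$. Then there is a probability vector $\mu$ with at most $d+j+m$ nonzero entries such that $\sum\mu_iu_i=0$ and
\[
\psi_j(\Sigma_\mu)\ \ge\ \exp\Bigl(-\frac1{m+1}-\dots-\frac1{m+j}\Bigr)\,\psi_j(\Sigma_\lambda).
\]
The factor is at least $1/(ej)$ for $m=0$, and at least $1/2$ for $m=j$.
\end{thm}

The closest earlier results concern the spectral sparsification of Batson, Spielman and Srivastava \cite{BSS} under linear constraints; see Lau, Wang and Zhou \cite{LWZ} and Friedland \cite{Friedland}. There, the support may exceed the number of constraints by a constant multiple of the rank of $\Sigma_\lambda$. Here, the excess is exactly $j$ when $m=0$, whatever the rank. As in \cite{Friedland}, we track the dimension of the space of dependences. We lower it by one at a time, following the greedy removal scheme of Avron and Boutsidis \cite{AB}.

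We do not settle the conjecture of B\'ar\'any, Katchalski and Pach, nor the Quantitative Steinitz problem posed in \cite{IvanovCones}. For $k=1$, Theorem~\ref{thm:main} is weaker than Proposition~\ref{prp:diam}, and Theorem~\ref{thm:color} has the same order. The conjecture is the case $k=1$ of the following question.

\medskip\noindent
\textbf{Problem.} \emph{Can the radius in Theorem~\ref{thm:main} be replaced by $c/\sqrt n$?}
\medskip

The paper is organized as follows. Section~\ref{sec:notation} contains notation and elementary lemmas. In Section~\ref{sec:derive}, we derive Theorems~\ref{thm:main} and~\ref{thm:sharp} from Theorem~\ref{thm:key} and a sparsification lemma for zonotopes. These two results are proved in Sections~\ref{sec:key} and~\ref{sec:zono}. Section~\ref{sec:color} treats the colorful theorem, Section~\ref{sec:opt} gives the examples, and Section~\ref{sec:cones} returns to cones.

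\section{Notation, general properties of positive dependences}\label{sec:notation}

\subsection{Notation}
We write $|x|$ for the Euclidean norm, $P_V$ for the orthogonal projection onto a linear subspace $V$, and $\one$ for the all-ones vector. A ball is \emph{parallel to} $V$ if its affine hull is a translate of $V$. Half-spaces are closed, and we write them as $h=\{x:\iprod{a_h}{x}\le b_h\}$ with $|a_h|=1$.

\subsection{Reduction to half-spaces}
In Theorems~\ref{thm:main}--\ref{thm:color}, we may assume that the sets are compact. Indeed, fix a unit $k$-ball for each subfamily or selection in the hypothesis, and replace every set by the convex hull of the fixed balls that it contains.

\begin{lem}\label{lem:reduce}
Let $\F$ be a non-empty finite family of non-empty compact convex sets, and assume that $\bigcap\F$ contains no $k$-ball of radius $r$. Then there is a finite family $\HH$ of half-spaces, each containing a member of $\F$ in its interior, such that $\bigcap\HH$ is bounded and contains no $k$-ball of radius $r$.
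\end{lem}
\begin{proof}
Start with the facet half-spaces of a cube that contains $\bigcup\F$ in its interior. The $k$-balls of radius $r$ in this cube form a compact set. Each of them sticks out of some half-space whose interior contains a member of $\F$. This is an open condition on the ball, so finitely many half-spaces suffice.
\end{proof}

\subsection{Balanced weightings}
A \emph{balanced weighting} of a finite family of half-spaces is a vector $\lambda\ge0$ with $\sum\lambda_ha_h=0$. We put
\[
c(\lambda)=\sum\lambda_hb_h,\qquad w_V(\lambda)=\sum\lambda_h|P_Va_h|,
\]
and call $c(\lambda)$ the \emph{cost}. If the half-spaces have a common interior point, then $c(\lambda)\ge\varepsilon\sum\lambda_h$ for some $\varepsilon>0$ and all balanced $\lambda$. Farkas' lemma, applied to the system $\iprod{a_h}{x}\le b_h-r|P_Va_h|$, gives the following.

\begin{lem}\label{lem:farkas}
The intersection of a finite family of half-spaces contains a ball of radius $r$ parallel to $V$ if and only if $c(\lambda)\ge r\,w_V(\lambda)$ for every balanced weighting $\lambda$.
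\end{lem}

\subsection{Eigenvalues}
For $A\succeq0$ with eigenvalues $\alpha_1\ge\dots\ge\alpha_d$, put $T_j(A)=\alpha_j+\dots+\alpha_d$. Note that $\tr(P_VA)\ge T_n(A)$ whenever $\dim V=k$.

\begin{lem}\label{lem:tail}
For $1\le i\le j\le d$, we have $\;T_j(A)/j\le\psi_j(A)\le T_i(A)/(j-i+1)$.
\end{lem}
\begin{proof}
For the first inequality, write
\[
j\,s_j=\sum_{|I|=j-1}\ \prod_{l\in I}\alpha_l\ \sum_{l\notin I}\alpha_l\ \ge\ s_{j-1}T_j .
\]
Every $j$-subset of $[d]$ has at least $j-i+1$ elements that are not smaller than $i$. Hence $(j-i+1)s_j\le s_{j-1}T_i$.
\end{proof}

In particular, $\psi_j$ is continuous on the cone of positive semidefinite matrices.

\subsection{A trace inequality}
The next lemma is an instance of the standard trace duality for nuclear operators. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$.

\begin{lem}\label{lem:trace}
Let $Q$ be a positive semidefinite quadratic form on $\R^N$, and let $F\subset\R^N$ be a subspace of dimension $D\ge1$. Then there is $\delta\in F$ with $\|\delta\|_\infty=1$ and
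\[
\sqrt{Q(\delta)}\le\frac1D\sum_{i\in[N]}\sqrt{Q(e_i)}.
\]
\end{lem}
\begin{proof}
Write $Q(x)=|Lx|^2$ with $L$ linear. Let $b$ be the minimum of $|L\delta|$ over $\delta\in F$ with $\|\delta\|_\infty=1$. We may assume $b>0$. The operator $S=(L|_F)^{-1}P_{L(F)}$ satisfies $\|Sy\|_\infty\le|y|/b$, and $SL$ is a projection of $\R^N$ onto $F$. Therefore $D=\tr SL=\sum_i(SLe_i)_i\le\sum_i|Le_i|/b$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:sharp}}\label{sec:derive}

We obtain the vectors for Theorem~\ref{thm:key} from the largest inscribed ellipsoid with bounded semi-axes.

\begin{lem}\label{lem:john}
Let $P=\bigcap\HH$ be a polytope with non-empty interior that contains no $k$-ball of radius $t$. Then there are a subspace $W$ of codimension $p\ge n$, half-spaces $h_i\in\HH$, unit vectors $u_i$, and a probability vector $\lambda$ with $\sum\lambda_iu_i=0$, such that:
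\begin{enumerate}
\item $P$ contains a ball of radius $t$ parallel to $W$.
\item $T_j(\Sigma_\lambda)\ge1-(j-1)/p$ for every $j\in[d]$.
\item If $\mu$ is a probability vector with $\sum\mu_iu_i=0$, and the half-spaces $h_i$ with $\mu_i>0$ contain a common unit $k$-ball, then $T_n(\Sigma_\mu)\le t$.
\end{enumerate}
\end{lem}
\begin{proof}
Maximize $\log\det A$ over $z\in\R^d$ and $A\succ0$ subject to
\[
\iprod{a_h}{z}+\iprod{Aa_h}{a_h}^{1/2}\le b_h\quad(h\in\HH),\qquad \iprod{Av}{v}\le t^2\quad(|v|=1).
\]
At a maximum, put $E=A^{1/2}$ and $W=\ker(E-tI)$. The ellipsoid $z+E\{|y|\le1\}$ lies in $P$. This gives (1), and hence $\dim W\le k-1$, that is, $p\ge n$.

John's multiplier rule \cite{John} provides finitely many active constraints and non-negative multipliers, not all zero, with
\[
\gamma_0A^{-1}=\sum_i\gamma_i\frac{a_{h_i}\otimes a_{h_i}}{2|Ea_{h_i}|}+\sum_l\nu_l\,v_l\otimes v_l,\qquad\sum_i\gamma_ia_{h_i}=0.
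\]
Here $v_l\in W$, and taking traces shows that $\gamma_0>0$. Put $u_i=Ea_{h_i}/|Ea_{h_i}|$ and $\kappa_i=\gamma_i|Ea_{h_i}|/(2\gamma_0)$. Multiplying by $E$, we obtain $\sum\kappa_iu_i=0$ and $\Sigma_\kappa=I-B$, where $B\succeq0$ has its range in $W$. Thus $\Sigma_\kappa\preceq I$ and $\sum\kappa_i=\tr\Sigma_\kappa\ge p$. For $\lambda=\kappa/\sum\kappa_i$, the matrix $\Sigma_\lambda$ has trace $1$ and eigenvalues at most $1/p$. This proves (2).

In the coordinates $y=E^{-1}(x-z)$, the half-space $h_i$ reads $\iprod{u_i}{y}\le1$. Since $E\preceq tI$, the image of a unit $k$-ball contains a $k$-ball of radius $1/t$, parallel to some subspace $V$. By Lemma~\ref{lem:farkas},
\[
t\ge\sum\mu_i|P_Vu_i|\ge\sum\mu_i|P_Vu_i|^2=\tr(P_V\Sigma_\mu)\ge T_n(\Sigma_\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=1/(3n^3)$, and assume that $\bigcap\F$ contains no $k$-ball of radius $t$. Take $\HH$ from Lemma~\ref{lem:reduce}. Any at most $d+n$ members of $\HH$ contain a common unit $k$-ball. By Helly's theorem $\bigcap\F\ne\emptyset$, so $\bigcap\HH$ has non-empty interior.

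Lemmas~\ref{lem:john} and~\ref{lem:tail} give $T_n(\Sigma_\lambda)\ge1/n$ and $\psi_n(\Sigma_\lambda)\ge1/n^2$. Theorem~\ref{thm:key} with $j=n$ and $m=0$ returns $\mu$ with at most $d+n$ nonzero entries and
\[
T_n(\Sigma_\mu)\ge\psi_n(\Sigma_\mu)\ge\frac1{en^3}>t.
\]
This contradicts Lemma~\ref{lem:john}(3).
\end{proof}

For Theorem~\ref{thm:sharp} we need two more lemmas. The first one is proved in Section~\ref{sec:zono}.

\begin{lem}\label{lem:zono}
Let $v_1,\dots,v_N\in\R^p$ with $p\ge1$, let $L$ be a linear map on $\R^N$, and let $\lambda\in\R^N$ be non-negative. Then there is $\mu\ge0$ with at most $\operatorname{rank}L+10^5p$ nonzero entries such that $L\mu=L\lambda$ and
\[
\sum\mu_i|\iprod{v_i}{y}|\ge\frac12\sum\lambda_i|\iprod{v_i}{y}|\qquad\text{for all }y\in\R^p.
\]
\end{lem}

The second one says that a Minkowski average of unit $\ell$-balls contains a fairly large $\ell$-ball.

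\begin{lem}\label{lem:average}
There is an absolute constant $C_0$ with the following property. Let $V_1,\dots,V_q$ be $\ell$-dimensional subspaces of $\R^p$, and let $\pi$ be a probability vector. Then there is an $\ell$-dimensional subspace $V_0$ such that
\[
|P_{V_0}a|\le C_0\sqrt p\,\sum_{s\in[q]}\pi_s|P_{V_s}a|\qquad\text{for all }a\in\R^p.
\]
\end{lem}
\begin{proof}
Put $\ell'=\lceil\ell/100\rceil$, and let $G$ be a standard Gaussian $p\times\ell'$ matrix. By the usual estimates for Gaussian matrices \cite{DS}, there is an absolute constant $c>0$ such that each of the following events has probability at least $0.9$:
\begin{itemize}
\item $\|G\|\le\sqrt p/c$;
\item for a fixed $s$, all $\ell'$ singular values of $P_{V_s}G$ lie in $[c\sqrt\ell,\sqrt\ell/c]$.
\end{itemize}
Fix $G$ for which the first event holds and the second holds on a set $J$ of indices of $\pi$-measure at least $1/2$. Put $T=\sum_{s\in J}\pi_sP_{V_s}G$. For a unit vector $x$ we have $\iprod{Gx}{Tx}\ge c^2\ell/2$, so $|Tx|\ge c^3\ell/(2\sqrt p)$. Hence the range $U$ of $T$ has dimension $\ell'$, and
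\begin{equation}\label{eq:piece}
|P_Ua|\le\frac{2\sqrt p}{c^3\ell}\,|T^{\top}a|\le\frac{2\sqrt p}{c^4\sqrt\ell}\sum_s\pi_s|P_{V_s}a|.
\end{equation}

Now replace each $V_s$ by an $(\ell-\ell')$-dimensional subspace of $V_s\cap U^\perp$, and repeat. Each new $U$ lies in the sum of the current subspaces. We obtain pairwise orthogonal subspaces $U$ of total dimension $\ell$. Let $V_0$ be their sum, and add the inequalities \eqref{eq:piece}. The successive values of $\ell$ are positive integers that decrease by a factor $0.99$ or less, so the sum of the numbers $\ell^{-1/2}$ is bounded by an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $C$ be a large constant, and assume that $\bigcap\F$ contains no $k$-ball of radius $r=1/(C\sqrt n)$. Take $\HH$ from Lemma~\ref{lem:reduce}. As before, $P=\bigcap\HH$ has non-empty interior. Apply Lemma~\ref{lem:john} with $t=2r$.

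\emph{Case 1: $p\ge4n$.} Here $T_{2n}(\Sigma_\lambda)\ge1/2$, and so $\psi_{2n}(\Sigma_\lambda)\ge1/(4n)$. Theorem~\ref{thm:key} with $j=m=2n$ gives $\mu$ with at most $d+4n$ nonzero entries and $\psi_{2n}(\Sigma_\mu)\ge1/(8n)$. By Lemma~\ref{lem:tail}, $T_n(\Sigma_\mu)\ge(n+1)/(8n)>t$. This contradicts Lemma~\ref{lem:john}(3).

\emph{Case 2: $p<4n$.} Put $H=W^\perp$ and $\ell=p-n+1$, so that $\dim W=k-\ell$. The polytope $P$ contains no $\ell$-ball of radius $t$ parallel to a subspace of $H$. Otherwise, the Minkowski average of that ball and the ball from Lemma~\ref{lem:john}(1) would contain a $k$-ball of radius $t/2=r$.

Let $\Lambda$ be the polytope of balanced weightings of $\HH$ of cost $1$, and put $\rho=1/(C_0t\sqrt p)$. We claim that some $\xi\in\Lambda$ satisfies $w_V(\xi)\ge\rho$ for all $\ell$-dimensional $V\subset H$. If not, compactness and the minimax theorem give subspaces $V_s\subset H$ and a probability vector $\pi$ with $\sum\pi_sw_{V_s}<\rho$ on $\Lambda$. Lemma~\ref{lem:average} then gives an $\ell$-dimensional $V_0\subset H$ with $w_{V_0}<1/t$ on $\Lambda$. By Lemma~\ref{lem:farkas}, $P$ contains a ball of radius $t$ parallel to $V_0$, which we have excluded.

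Apply Lemma~\ref{lem:zono} to the vectors $P_Ha_h$, the weights $\xi$, and the map $x\mapsto(\sum x_ha_h,\sum x_hb_h)$. We obtain $\mu\in\Lambda$ supported on at most $d+1+10^5p\le d+Cn$ half-spaces. Averaging the inequality of that lemma over the unit sphere of $V$ gives $w_V(\mu)\ge\rho/2$ for all $\ell$-dimensional $V\subset H$.

The half-spaces in $\supp\mu$ contain a common unit $k$-ball. Its direction meets $H$ in dimension at least $k+p-d=\ell$. Lemma~\ref{lem:farkas} yields $1\ge\rho/2\ge C/(8C_0)$, which fails for large $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

\subsection{A matrix model}
Put $J=I/(d-j+1)$, so that $s_{j-1}$ is the derivative of $s_j$ in the direction $J$. Let $\Phi=s_{j-1}/s_j$. Fix $\Sigma\succeq0$ with $s_j(\Sigma)>0$.

The polynomial $s_j$ is hyperbolic with respect to $I$, that is, $x\mapsto s_j(X+xI)$ has only real roots for each symmetric $X$. It is positive on the segment from $I$ to $\Sigma$. By G{\aa}rding's theorem \cite{Garding}, it is therefore hyperbolic with respect to $\Sigma$ as well. We use the theorem of Helton and Vinnikov \cite{HV} in the form given in \cite{LPR}: \emph{a real form $f(x,y,z)$ of degree $j$ that is hyperbolic with respect to $(1,0,0)$ and has $f(1,0,0)=1$ equals $\det(xI+yZ+zY)$ for some real symmetric $j\times j$ matrices $Z$ and $Y$.} Consequently, for each symmetric $X$ there are such $Z$ and $Y$ with
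\[
s_j(\Sigma+yX+zJ)=s_j(\Sigma)\det(I+yZ+zY).
\]
The left-hand side is positive for $y=0$ and $z\ge0$, so $Y\succeq0$. In the same way, $Z\succeq0$ if $X\succeq0$. Differentiating in $z$, we get
\begin{equation}\label{eq:model}
\Phi(\Sigma+yX)=\tr\bigl(Y(I+yZ)^{-1}\bigr)
\end{equation}
whenever $I+yZ$ is invertible. In particular, $\tr Y=\Phi(\Sigma)>0$. Define
\[
f_1(X)=\tr Z,\qquad q_1(X)=\tr Z^2,\qquad f_2(X)=\frac{\tr YZ}{\tr Y},\qquad q_2(X)=\frac{\tr YZ^2}{\tr Y}.
\]
Up to constant factors, these are the first and second derivatives of $\log s_j$ and of $\Phi$ at $\Sigma$ in the direction $X$. So $f_1,f_2$ are linear forms in $X$, and $q_1,q_2$ are positive semidefinite quadratic forms in $X$. We need three properties.
\begin{enumerate}
\item[(a)] $f_1(\Sigma)=j$ and $f_2(\Sigma)=1$. This follows from the homogeneity of $s_j$ and $\Phi$.
\item[(b)] If $X\succeq0$, then $f_1(X),f_2(X)\ge0$, $\;q_1(X)\le f_1(X)^2$, and $q_2(X)\le f_1(X)f_2(X)$. Indeed, $0\preceq Z^2\preceq(\tr Z)Z$.
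\item[(c)] If $q_1(X)<1$, then $s_j(\Sigma+X)>0$ and
\[
\frac{\Phi(\Sigma+X)}{\Phi(\Sigma)}\le1-f_2(X)+\frac{q_2(X)}{1-\sqrt{q_1(X)}}.
\]
This follows from \eqref{eq:model}, the bound $\|Z\|\le\sqrt{q_1(X)}$, and the identity $(I+Z)^{-1}=I-Z+Z^2(I+Z)^{-1}$.
\end{enumerate}

\subsection{Removing one dependence}
Call $\mu$ \emph{admissible} if it is a probability vector with $\sum\mu_iu_i=0$. Its \emph{nullity} is the dimension of the space of linear dependences of $(u_i)_{i\in\supp\mu}$. The size of the support is at most $d$ plus the nullity. Let $g_D$ be the maximum of $\psi_j(\Sigma_\mu)$ over admissible $\mu$ of nullity at most $D$. These $\mu$ form a compact set. It is non-empty for $D\ge1$, since an admissible vector of minimal support has nullity $1$.

\begin{lem}\label{lem:step}
If $D>j$, then $g_{D-1}\ge e^{-\theta}g_D$, where $\theta=\frac1{D-j}-\frac1D$.
\end{lem}
\begin{proof}
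Let $\mu$ attain $g_D$. We may assume that $g_D>0$ and that $\mu$ has nullity exactly $D$. Put $S=\supp\mu$, $\Sigma=\Sigma_\mu$, and $X_i=\mu_i\,u_i\otimes u_i$. The space
\[
F=\Bigl\{\delta\in\R^S:\sum\delta_i\mu_iu_i=0\Bigr\}
\]
has dimension $D$. For $\delta\in F$, write $X_\delta=\sum\delta_iX_i$ and $\gamma_\delta=\sum\delta_i\mu_i$.

For small $|y|$, the vector with entries $\mu_i(1+y\delta_i)/(1+y\gamma_\delta)$ is admissible and has nullity $D$. So $(1+y\gamma_\delta)\Phi(\Sigma+yX_\delta)$ has a local minimum at $y=0$. This gives
\begin{equation}\label{eq:stationary}
f_2(X_\delta)=\gamma_\delta\qquad\text{for all }\delta\in F.
\end{equation}

Put $K=2(D-j)$ and $Q(\delta)=q_1(X_\delta)+Kq_2(X_\delta)$. By (b), the Cauchy--Schwarz inequality and (a),
\[
\sum_{i\in S}\sqrt{Q(e_i)}\le\sum_{i\in S}\sqrt{f_1(X_i)\bigl(f_1(X_i)+Kf_2(X_i)\bigr)}\le\sqrt{j(j+K)}.
\]
Write $a=j/D<1$. Lemma~\ref{lem:trace} provides $\delta\in F$ with $\|\delta\|_\infty=1$ and
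\[
Q(\delta)\le\frac{j(j+K)}{D^2}=2a-a^2<1.
\]
Changing the sign of $\delta$ if necessary, we assume that $\min\delta_i=-1$. With $\zeta=\sqrt{q_1(X_\delta)}<1$, we have
\[
Kq_2(X_\delta)\le2a-a^2-\zeta^2\le2a(1-\zeta),\qquad\text{that is,}\qquad\frac{q_2(X_\delta)}{1-\zeta}\le\frac{2a}K=\theta.
\]

The weights $\mu_i(1+\delta_i)$ are non-negative, and by (c) they do not all vanish. Let $\mu'$ be their normalization. It is admissible and its support is a proper subset of $S$. The dependence $\mu$ is not supported there, so $\mu'$ has nullity at most $D-1$. Finally, (c), \eqref{eq:stationary} and the inequality of arithmetic and geometric means give
\[
\frac{\psi_j(\Sigma_\mu)}{\psi_j(\Sigma_{\mu'})}=(1+\gamma_\delta)\frac{\Phi(\Sigma+X_\delta)}{\Phi(\Sigma)}\le(1+\gamma_\delta)(1-\gamma_\delta+\theta)\le\Bigl(1+\frac\theta2\Bigr)^2\le e^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
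For $D\ge N$ we have $g_D\ge\psi_j(\Sigma_\lambda)$. Apply Lemma~\ref{lem:step} for all $D>j+m$, and note that
\[
\sum_{D>j+m}\Bigl(\frac1{D-j}-\frac1D\Bigr)=\frac1{m+1}+\dots+\frac1{m+j}.
\]
Any vector attaining $g_{j+m}$ is as required.
\end{proof}

\section{Proof of Lemma~\ref{lem:zono}}\label{sec:zono}

Without the equations $L\mu=L\lambda$, the lemma follows from the theorem of Reis and Rothvoss \cite{RR}. We take from their work the idea of using the volume of a Minkowski difference of zonotopes. We insert this volume as a barrier into the variational step of Friedland \cite{Friedland}, which preserves linear equations.

\begin{lem}\label{lem:partial}
Let $v_1,\dots,v_N\in\R^p$, let $F\subset\R^N$ be a subspace of dimension $D\ge1$, and put $\eta=8\sqrt{p/D}$. Then there is $\delta\in F\cap[-1,1]^N$ such that
\[
\sum(2\eta+\delta_i)|\iprod{v_i}{y}|\ge0\qquad\text{for all }y\in\R^p,
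\]
and the space $\{\xi\in F:\xi_i=0\text{ whenever }\delta_i=-1\}$ has dimension at most $3D/4$.
\end{lem}
\begin{proof}
For $w\in\R^N$, let $\omega(w)$ be the volume of
\[
K(w)=\Bigl\{x\in\operatorname{span}\{v_i\}:\iprod{x}{y}\le\sum w_i|\iprod{v_i}{y}|\text{ for all }y\Bigr\},
\]
computed in the span of the $v_i$. If this span is trivial, the inequality of the lemma is automatic and the argument below applies with $\omega\equiv1$.

The function $\omega$ is non-decreasing in each variable and positively homogeneous of degree at most $p$, and $\omega(\eta\one)>0$. It is log-concave by the Brunn--Minkowski inequality. It is also convex in each variable separately. Indeed, for $s\ge0$,
\[
K(w-se_i)=\{x:x\pm sv_i\in K(w)\},
\]
so each chord of $K(w)$ parallel to $v_i$ has its length $l$ replaced by $\max\{l-2s|v_i|,0\}$, a convex function of $s$.

To gain smoothness, put $\tilde\omega(w)=\int\omega(w+u)\varrho(u)\,du$, where $\varrho$ is a smooth log-concave probability density supported in $[0,\eta]^N$. Then $\tilde\omega$ is non-decreasing, separately convex, and log-concave by Pr\'ekopa's theorem \cite{Prekopa}. For $s\ge1$, monotonicity gives $\tilde\omega(sw)\le s^p\tilde\omega(w)$. Where $\tilde\omega>0$, the convex function $\varphi=-\log\tilde\omega$ and the numbers $\tau_i=-\partial_i\varphi$ therefore satisfy
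\begin{equation}\label{eq:barrier}
\tau_i\ge0,\qquad\sum w_i\tau_i\le p,\qquad\partial_i^2\varphi\le\tau_i^2.
\end{equation}

By John's theorem \cite{John}, $F$ carries a Euclidean norm with $\|\xi\|_\infty\le\|\xi\|\le\sqrt D\,\|\xi\|_\infty$. Let $\delta$ minimize the even function
\[
\mathcal J(\delta)=\varphi(\eta\one+\delta)+\varphi(\eta\one-\delta)-\frac pD\|\delta\|^2
\]
on $F\cap[-1,1]^N$. The minimum is finite, since $\mathcal J(0)$ is. Let $\tau_i^\pm$ be the values of $\tau_i$ at $w^\pm=\eta\one\pm\delta$. The derivative of $\mathcal J$ at $\delta$ in the direction $\delta$ is non-positive. By \eqref{eq:barrier}, this means that
\[
\eta\sum(\tau_i^++\tau_i^-)\le\sum w_i^+\tau_i^++\sum w_i^-\tau_i^-+\frac{2p}D\|\delta\|^2\le4p.
\]
Let $Q$ be the sum of the Hessians of $\varphi$ at $w^+$ and $w^-$. Then $\sum\sqrt{Q(e_i)}\le4p/\eta$.

Let $F'\subset F$ consist of the vectors that vanish wherever $|\delta_i|=1$. Second-order optimality gives $Q(\xi)\ge\frac{2p}D\|\xi\|_\infty^2$ on $F'$. By Lemma~\ref{lem:trace},
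\[
\dim F'\le\frac{4p/\eta}{\sqrt{2p/D}}=\frac D{2\sqrt2}<\frac D2.
\]
So the coordinates with $\delta_i=-1$, or those with $\delta_i=1$, impose more than $D/4$ independent conditions on $F$. As $\mathcal J$ is even, we may assume the former.

Finally, $\tilde\omega(\eta\one+\delta)>0$ implies that $K(2\eta\one+\delta)$ is non-empty. This set is convex and symmetric, so it contains the origin. That is the required inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zono}]
Start with $\mu=\lambda$. Let $F$ be the space of $\delta\in\R^{\supp\mu}$ with $L\bigl((\delta_i\mu_i)_i\bigr)=0$, and let $D=\dim F$. If $D\le10^5p$, stop; then $|\supp\mu|\le\operatorname{rank}L+10^5p$. Otherwise, apply Lemma~\ref{lem:partial} to the vectors $\mu_iv_i$, and replace $\mu_i$ by $\mu_i(1+\delta_i)$.

Such a step preserves $L\mu$ and multiplies $D$ by at most $3/4$. It multiplies every sum $\sum\mu_i|\iprod{v_i}{y}|$ by at least $1-2\eta$. Over all steps, the numbers $2\eta$ add up to at most $16\cdot10^{-5/2}/(1-\sqrt3/2)<1/2$.
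\end{proof}

\section{Proof of Theorem~\ref{thm:color}}\label{sec:color}

Put $r=1/(3n(d+1))$, and assume that no $\bigcap\F_i$ contains a $k$-ball of radius $r$. Lemma~\ref{lem:reduce} gives finite families of half-spaces $\HH_1,\dots,\HH_{d+n}$, which we regard as disjoint. No $\bigcap\HH_i$ contains a $k$-ball of radius $r$, and the intersection of every rainbow selection contains a unit $k$-ball in its interior.

Call a balanced weighting \emph{rainbow} if its support is a rainbow sub-selection. There is $\varepsilon>0$ such that $c(\lambda)\ge\varepsilon\sum\lambda_h$ for all rainbow weightings. Hence those of bounded cost form a compact set.

\subsection{Adding one direction}
We use the colorful Carath\'eodory theorem for cones \cite{BaranyCar}: \emph{a vector that lies in the positive hull of each of $q$ subsets of $\R^q$ lies in the positive hull of a rainbow selection from them.}

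\begin{lem}\label{lem:extend}
Let $\lambda$ be a rainbow weighting, and let $M\subset\supp\lambda$ with $|M|\le n-1$. Let $V$ be a $k$-dimensional subspace, and let $\beta>0$. Then there is a rainbow weighting $\mu$ that agrees with $\lambda$ on $M$ and satisfies
\[
c(\mu)\le c(\lambda)+\beta,\qquad w_V(\mu)\ge\beta/r.
\]
\end{lem}
\begin{proof}
We may assume $w_V(\lambda)<\beta/r$. Consider the linear function $g=c-rw_V$, with coefficients $g_h=b_h-r|P_Va_h|$. Let $\Lambda$ be the set of rainbow weightings $\mu$ that agree with $\lambda$ on $M$ and satisfy $g(\mu)\le g(\lambda)$ and $w_V(\mu)\le\beta/r$. On $\Lambda$ we have $c\le c(\lambda)+\beta$, so $\Lambda$ is compact. It suffices to find a point of $\Lambda$ with $w_V=\beta/r$. Assume that there is none.

Among the minimizers of $g$ on $\Lambda$, choose $\mu$ with the smallest support, and put $S=\supp\mu\setminus M$. The normals $a_h$, $h\in S$, are linearly independent. Otherwise, move $\mu$ along a dependence of these normals, with the sign chosen so that $g$ does not increase. By compactness and our assumption, we stay in $\Lambda$ until some weight vanishes, contrary to the choice of $\mu$.

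Let $U$ be the span of these normals, and choose $y$ with $\iprod{y}{a_h}=g_h$ for $h\in S$. Assign to each half-space $h$ the vector
\[
\bigl(P_{U^\perp}a_h,\ g_h-\iprod{y}{a_h}\bigr)\in U^\perp\times\R.
\]
By Lemma~\ref{lem:farkas}, each color has a balanced weighting with $g<0$. So $(0,-1)$ lies in the positive hull of the vectors of each color. At least $d+n-|S|-(n-1)=\dim U^\perp+1$ colors do not occur in $\supp\mu$. The colorful Carath\'eodory theorem gives weights $\xi_h\ge0$, on a rainbow sub-selection from these colors, whose weighted sum of vectors is $(0,-1)$.

Extend $\xi$ to $S$ by real coefficients so that $\sum\xi_ha_h=0$. Then $g(\xi)=\sum\xi_h(g_h-\iprod{y}{a_h})=-1$. For small $s>0$, the weighting $\mu+s\xi$ lies in $\Lambda$ and has a smaller value of $g$, a contradiction.
\end{proof}

\subsection{A frame of maximal volume}
A \emph{$j$-frame} is a rainbow weighting $\lambda$ of cost at most $1$, together with half-spaces $h_1,\dots,h_j$ for which the vectors $v_t=\lambda_{h_t}a_{h_t}$ are linearly independent. The zero weighting is a $0$-frame. Given a $j$-frame with $j<n$, apply Lemma~\ref{lem:extend} with $M=\{h_1,\dots,h_j\}$ and a subspace $V$ orthogonal to $v_1,\dots,v_j$. After rescaling, we get a $(j+1)$-frame. So $n$-frames exist. By compactness, we can choose one that maximizes the $n$-dimensional volume of the parallelepiped spanned by $v_1,\dots,v_n$.

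Fix $t\in[n]$, and let $U_t$ be the span of the $v_s$ with $s\ne t$. Apply Lemma~\ref{lem:extend} with $M=\{h_s:s\ne t\}$, $V=U_t^\perp$ and $\beta=1/n$. The resulting weighting $\mu$ has at most $d+1$ half-spaces in its support outside $M$. One of them, say $h$, satisfies
\[
\dist(\mu_ha_h,U_t)\ge\frac1{nr(d+1)}=3.
\]
The weighting $\mu/(1+1/n)$, with $h$ in place of $h_t$, is an $n$-frame. By maximality,
\[
\dist(v_t,U_t)\ge3\,(1+1/n)^{-n}>1.
\]

Thus the basis $y_1,\dots,y_n$ of $\operatorname{span}\{v_t\}$ dual to $v_1,\dots,v_n$ satisfies $|y_t|<1$ for all $t$. The half-spaces in $\supp\lambda$ contain a common unit $k$-ball, parallel to some subspace $V_0$. Since $k+n>d$, there is a unit vector $x\in V_0\cap\operatorname{span}\{v_t\}$. Writing $x=\sum\iprod{v_t}{x}y_t$ and using Lemma~\ref{lem:farkas}, we obtain
\[
1=|x|<\sum_{t\in[n]}|\iprod{v_t}{x}|\le w_{V_0}(\lambda)\le c(\lambda)\le1.
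\]
This contradiction proves Theorem~\ref{thm:color}. \qed

\section{Optimality of Helly numbers}\label{sec:opt}

\begin{proof}[Proof of Proposition~\ref{prp:opt}]
Write $\R^d=\R^{n-1}\times\R^k$. For $\delta>0$, let $\Delta\subset\R^k$ be a simplex that lies in the slab $0\le x_k\le\delta$ and contains a $(k-1)$-ball of radius $\sqrt n$. For a polytope $Q\subset\R^{n-1}$, consider the facet half-spaces of $Q\times\Delta$. We use two observations.
\begin{itemize}
\item Every $k$-ball has a diameter parallel to the $n$-dimensional space $\R^{n-1}\times\R e_k$. So a $k$-ball in $Q\times\Delta$ has diameter at most $\operatorname{diam}Q+\delta$.
\item If one of the $k+1$ facets coming from $\Delta$ is omitted, the intersection contains a $k$-dimensional cone, and hence $k$-balls of every radius.
\end{itemize}

(1) Take $Q=[0,\delta]^{n-1}$. There are $2(n-1)+k+1=d+n$ half-spaces. If a facet of $Q$ is omitted, the intersection contains the product of a half-line and $\Delta$, and hence a unit $k$-ball. For small $\delta$, the two observations complete the proof. Taking $d+n-1$ colors equal to this family shows that the number of colors in Theorem~\ref{thm:color} cannot be reduced either.

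(2) Take $\delta=1/2$, and let $Q$ lie between the balls of radii $1$ and $3/2$ centered at the origin. Then $Q\times\Delta$ contains no $k$-ball of radius $2$.

Consider at most $d+An$ of the half-spaces, including all those that come from $\Delta$. At most $N=(A+1)n$ of them come from $Q$. By a result of Ivanov \cite{IvanovZong}, the intersection of $N>q$ half-spaces containing the unit ball of $\R^q$ has a point of norm at least $\sqrt N\ln\frac N{N-q}\ge q/\sqrt N$. With $q=n-1$, the chosen half-spaces from $Q$ therefore contain a common segment of length at least
\[
1+\frac{n-1}{\sqrt N}\ge\sqrt{\frac n{A+1}}.
\]
The product of this segment and $\Delta$ contains a $k$-ball of radius $\frac12\sqrt{n/(A+1)}$. Subfamilies that omit a facet of $\Delta$ contain such a ball too. It remains to rescale.
\end{proof}

\section{Nonhomogeneous systems and cones}\label{sec:cones}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
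By Proposition~\ref{prp:qual}, the intersection of every rainbow selection $\sigma$ contains a set $p_\sigma+C_\sigma$, where $C_\sigma$ is the positive hull of $k$ linearly independent vectors. Replace each set $F$ by the polyhedron
\[
\conv\{p_\sigma:F\in\sigma\}+\sum_{\sigma\ni F}C_\sigma.
\]
This polyhedron lies in $F$, because $F$ is closed and convex. The intersection of every rainbow selection still contains $k$-balls of all radii.

Apply Theorem~\ref{thm:color} to dilates of the families. There are finitely many colors, so for one of them the intersection $P$ contains arbitrarily large $k$-balls. Write the polyhedron $P$ as the sum of a polytope and its recession cone $C$. Suppose that $\dim C<k$. Then every $k$-ball has a diameter orthogonal to $C$, while the projection of $P$ onto the orthogonal complement of $C$ is bounded. This is impossible. Hence $\dim C\ge k$, and $P$ contains a $k$-dimensional cone.
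\end{proof}

\end{document}
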